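\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\K{\Bbbk}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\h{\mathfrak{h}}
\newcommand\g{\mathfrak{g}}
\newcommand\D{\mathcal{D}}
\newcommand\LL{\mathcal{L}}
\newcommand\W{\mathcal{W}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}

\title{Hypertoric enveloping algebras and the classification of simple algebras with a large torus}
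\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented periodic arrangement of hyperplanes determines a $\Z^n$-graded algebra, which is simple precisely when the orientation is acyclic. We prove that this construction is exhaustive. Suppose that a finitely generated simple domain contains $n$ commuting ad-diagonalizable elements, linearly independent modulo the center. Then its Gelfand--Kirillov dimension is at least $2n$, and is less than $2n+1$ only if the domain is one of these algebras.

More generally, a finitely generated simple algebra in which the centralizer of a torus $\h$ is a finite $S(\h)$-module is Morita equivalent to a twisted hypertoric enveloping algebra. We give complete invariants, and extend the theorem to algebras with a faithful simple weight module.

We also treat gradings which are not inner, and obtain in every rank a structure theorem of the kind found by Bell and Rogalski in rank one.
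\end{abstract}

\tableofcontents

\section{Preliminaries}
\subsection{Introduction}

Generalized Weyl algebras \cite{Bav} and twisted generalized Weyl (TGW) algebras \cite{MT} are $\Z^n$-graded rings built from a base ring, $n$ automorphisms and $n$ central elements. Their weight modules are governed by the way in which the zeros of these elements cut a lattice into pieces. Many algebras that were defined for other reasons have turned out to be of this kind, and one would like an intrinsic explanation. For enveloping algebras it was found by Hartwig and Serganova. A weight module is called \emph{completely pointed} if its weight spaces have dimension at most one.

\begin{thm*}[\cite{HS}]
Let $\g$ be a finite-dimensional simple Lie algebra and $J$ a primitive ideal of $U(\g)$. Then $U(\g)/J$ is a (not necessarily abelian) TGW algebra on the Chevalley generators if and only if it has a faithful simple completely pointed module.
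\end{thm*}

The infinite-dimensional quotients in this theorem are \emph{hypertoric enveloping algebras}, that is, central reductions of rings of torus-invariant differential operators. These algebras were analyzed by Musson and Van den Bergh \cite{MVdB}; see also \cite{BLPW}. This raises a question in which no Lie algebra is given. Which algebras have a torus so large that its centralizer is essentially the polynomial ring it generates? Must they come from differential operators?

In rank one there is an answer for simple domains. Bell and Rogalski \cite{BR} proved that a finitely generated simple $\Z$-graded domain of Gelfand--Kirillov dimension two, with all components nonzero, is graded Morita equivalent to a generalized Weyl algebra. They also treated larger commutative rings in degree zero. The rings graded equivalent to the first Weyl algebra had been found by Sierra \cite{Sie}.

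In higher rank there are a simplicity criterion for TGW algebras \cite{HO}, a classification of TGW algebras over polynomial rings \cite{HR}, and a family of simple $\Z^n$-graded rings extending those of Bell and Rogalski \cite{GRW}. In each of these works the shape of the algebra is prescribed in advance. To our knowledge, no classification from intrinsic hypotheses was available for $n\ge2$. The corresponding results in geometry are those of Delzant \cite{Del} on toric manifolds, and of Bielawski \cite{Bie} and Namikawa \cite{Nam} on toric hyperk\"ahler spaces.

Here we give such a classification in all ranks. We do not assume that the algebra is noetherian or that it has a filtration with commutative associated graded ring. The ground field $\K$ is algebraically closed of characteristic zero. A \emph{torus} in an algebra $A$ is a finite-dimensional subspace $\h$ of commuting elements whose adjoint action on $A$ is diagonalizable.

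In Section \ref{sec:family} we construct algebras $B(\La,m,o,q)$. Here $\La$ is a group of translations of a vector space, $m$ is a $\La$-periodic hyperplane arrangement with multiplicities, $o$ is an orientation of $m$, and $q$ is an alternating bicharacter of $\La$. One particular orientation gives a simple algebra $H(\La,m,q)$, which is a hypertoric enveloping algebra twisted by $q$. Examples are listed in Section \ref{sec:examples}. The first main result characterizes these algebras by their growth.

{
\renewcommand{\thethm}{\ref{thm:growth}}
\begin{thm}
Let $A$ be a finitely generated simple domain, and $\h\subseteq A$ a torus of dimension $n\ge1$ containing no nonzero central element. Then $\GK A\ge 2n$, and the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\GK A<2n+1$;
\item there is an isomorphism $A\simeq B(\La,m,o,q)$ which is the identity on $\h$, where $\La\subset\h^*$ is a spanning subgroup of rank $n$ and $o$ is acyclic.
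\end{enumerate}
The quadruple in {\rm (ii)} is unique, every such quadruple occurs, and $A$ is Morita equivalent to $H(\La,m,q)$.
\end{thm}
\addtocounter{thm}{-1}
}

The second main result allows zero-divisors, a noncommutative centralizer and proper ideals.

{
\renewcommand{\thethm}{\ref{thm:primitive}}
\begin{thm}
Let $A$ be a finitely generated algebra with a torus $\h$ whose centralizer is a finitely generated $S(\h)$-module. Suppose that $A$ is simple or, more generally, has a faithful simple weight module. Then there are a simple algebra $H=H(\La,m,q)$ with $\La\subset\h^*$ and a Morita context $({}_AP_H,{}_HP'_A)$ of weight bimodules such that $P'P=H$ and $PP'$ is the smallest nonzero ideal of $A$. In particular, if $A$ is simple then it is Morita equivalent to $H$.
\end{thm}
\addtocounter{thm}{-1}
}

By Theorem \ref{thm:unique}, the triple $(\La,m,q)$, with $m$ taken up to translation, is a complete invariant for Morita equivalences that respect $\h$.

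The construction also works over other commutative rings, with hyperplanes replaced by divisors and $q$ by a strongly graded ring $\LL$. This leads to the third main result, in which the grading need not come from a torus.

{
\renewcommand{\thethm}{\ref{thm:graded}}
\begin{thm}
Let $A$ be a graded simple $\Z^n$-graded domain with all components nonzero, such that $A_0$ is a finitely generated commutative algebra. Then $\Z^n$ acts minimally on $X=\Spec A_0$, and the reflexive hull of $A$ is $B(\LL,m,o)$ for a unique triple $(\LL,m,o)$. The orientation $o$ is acyclic. Moreover, $A$ coincides with its hull away from the translates of finitely many subvarieties of codimension at least two whose stabilizers have rank $n-1$. If $X$ has no such subvarieties, then $A=B(\LL,m,o)$.
\end{thm}
\addtocounter{thm}{-1}
}

There are no such subvarieties for translations of a vector space, for the usual difference operators on an algebraic torus, or on a curve. In general they do contribute, already in rank one \cite{BR}, and we do not classify the possible behavior along them.

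The proofs have two main steps. At a prime divisor we count the ends of the quotient of $\Z^n$ by its stabilizer. This produces the arrangement and determines the algebra in codimension one. It remains to control what happens in codimension two, and here the homogeneous components can really be smaller than expected: this is the failure of local surjectivity found in \cite{HS} for multiquivers with cycles. We show that a locus of codimension two contains too few lattice points to separate the lattice. This gives a single conductor that works in all degrees (Proposition \ref{prp:conductor}).

Several ingredients have earlier models. Linkage and Lemma \ref{lem:simple} adapt the analysis of weight modules in \cite{MVdB}. The reduction to an action on $A_0$ and the orbit-by-orbit study follow the strategy of \cite{BR}, and the growth estimates are in the spirit of \cite{AS}. The appearance of linear factors recalls the Ore--Sato theorem on hypergeometric terms, and has a counterpart for TGW algebras in \cite{HR}. The argument with overlapping cubes is a standard device of percolation theory.

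In Section \ref{sec:relation} we return to TGW algebras and enveloping algebras. The arrangements of TGW algebras come from the multiquivers of \cite{HS}. Since most arrangements do not, the larger class used here is necessary.

\subsection{Notation}
All algebras are associative and unital over $\K$. The letter $\La$ denotes a free abelian group of finite rank. We fix a basis $e_1,\dots,e_n$, identify $\La$ with $\Z^n$, and write $|x|$ for the maximum norm. A graded ring is \emph{graded simple} if it has no nonzero proper graded ideal.

A torus $\h\subseteq A$ gives a grading $A=\bigoplus_{g\in\h^*}A_g$, where $[h,a]=g(h)a$ for $a\in A_g$. Every ideal is then graded. A \emph{weight module} is a module on which $\h$ acts diagonalizably.

\subsection{Background on graded orders}

\subsubsection{Actions}
Let $R$ be a finitely generated commutative domain with field of fractions $K$, and put $X=\Spec R$. Points of $X$ need not be closed, and we identify a prime divisor with its generic point. For an effective divisor $\Delta$, let $I(\Delta)\subseteq R$ be its ideal.

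Suppose that $\La$ acts on $X$. We write the action as $\la\mapsto\la+g$ and put $f^g(\la)=f(\la+g)$ for $f\in K$. The action is \emph{minimal} if $\emptyset$ and $X$ are the only stable closed subsets. In that case $X$ is smooth, and no proper nonempty closed subset is stable under a subgroup of finite index. Moreover, for each nonzero $f\in R$, finitely many of the $f^g$ generate the unit ideal.

\subsubsection{Orders}
A \emph{crossed product} is a graded algebra $\D=\bigoplus_{g\in\La}\D_g$ with $\D_0=K$, in which every $\D_g$ contains a unit, and $fu=uf^g$ for $f\in K$ and $u\in\D_g$.

\begin{dfn}
An \emph{order} is a graded subring $A\subseteq\D$ with $A_0=R$ and $A_g\ne0$ for all $g\in\La$. It is \emph{strongly graded} if $A_gA_{g'}=A_{g+g'}$ for all $g,g'$.
\end{dfn}

Multiplication by a nonzero element of $A_{-g}$ embeds $A_g$ in $R$, so $A_g$ is a finitely generated $R$-module of rank one. Supports and localizations always refer to the right $R$-module structure.

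If the action is minimal, the \emph{reflexive hull} of $A$ is the order $\bar A$ with $\bar A_g=\bigcap_W A_gR_W$, where $W$ runs over the prime divisors. Each $\bar A_g$ is an invertible $R$-module, and $\bar A_g/A_g$ is supported in codimension at least two.

\subsubsection{Linkage}
For an order $A$, a point $\la\in X$ and $x,y\in\La$, put
\[
A_\la(x,y)=A_{y-x}R_{\la+x}=R_{\la+y}A_{y-x}.
\]
Then $A_\la(y,z)A_\la(x,y)\subseteq A_\la(x,z)$ and $A_{\la+z}(x,y)=A_\la(x+z,y+z)$.

We say that $x$ and $y$ are \emph{linked at $\la$}, and write $x\sim_\la y$, if some $a\in A_\la(x,y)$ has an inverse in $A_\la(y,x)$. This is an equivalence relation. It holds if and only if the ideal $A_{x-y}A_{y-x}$ does not vanish at $\la+x$. For $a$ as above and any $z$,
\begin{equation}\label{eq:link}
A_\la(x,z)=A_\la(y,z)a,\qquad A_\la(z,y)=aA_\la(z,x).
\end{equation}

\begin{lem}\label{lem:simple}
An order $A$ is graded simple if and only if, for every $\la\in X$ and every nonzero $f\in R$, there is $x\sim_\la0$ with $f(\la+x)\ne0$.
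\end{lem}
\begin{proof}
Every nonzero graded ideal contains a nonzero $f\in R$, and $(AfA)_0=\sum_xA_{-x}A_xf^x$. This sum is $R$ if and only if at each point one of its terms does not vanish.
\end{proof}

By translation, in a graded simple order \emph{every} linkage class at $\la$ contains an $x$ with $f(\la+x)\neq0$.

\subsection{A lemma about lattice paths}

A subset $\Sigma\subseteq\Z^n$ is \emph{$C$-thin} if, for all $N\ge1$, each translate of $\{1,\dots,N\}^n$ contains at most $CN^{n-2}$ points of $\Sigma$.

Fix a finite set $\mathcal F$ of pairwise non-proportional nonzero homomorphisms $\Z^n\to\Z$, and positive integers $\rho$ and $M$. Given $x_0\in\RR^n$, a \emph{sign function} is a map $s:\Z^n\to\{\pm1\}$ such that, for some $\ell\in\mathcal F$,
\begin{equation}\label{eq:signfn}
s(z)=\operatorname{sign}\ell(z-x_0)\ \text{ if }|\ell(z-x_0)|>\rho,\qquad
s(z')\ge s(z)\ \text{ if }\ell(z'-z)\ge M.
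\end{equation}

\begin{lem}\label{lem:paths}
There is a number $r$, depending only on $n,\mathcal F,\rho$ and $C$, with the following property. Let $x_0\in\RR^n$ and let $\Sigma$ be $C$-thin. Call $x\in\Z^n$ \emph{remote} if $|\ell(x-x_0)|>r$ for all $\ell\in\mathcal F$ and $|x-z|>r$ for all $z\in\Sigma$. Then any two remote points are connected by a path in $\Z^n\setminus\Sigma$, with steps $\pm e_i$ and $\pm Me_i$, along which each sign function changes value at most once.
\end{lem}

\begin{proof}
Choose an integer $\kappa\ge1$ with $|\ell(z)|\le\kappa|z|$ for all $\ell\in\mathcal F$ and $z\in\RR^n$. Let $N$ be large in terms of $n,\kappa,\rho,C$, and put $r=\rho+\kappa(N+1)$ and $\Pi=\{z\in\Z^n:|z|\le N\}$. Thinness gives the following estimate.
\begin{equation}\label{eq:random}
\text{Of the $\Pi$-translates of a set with $k$ points, a proportion at most $kC/N^2$ meet $\Sigma$.}
\end{equation}
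The hyperplanes $\ell(z-x_0)=0$ cut $\RR^n$ into open cones, the \emph{chambers}. The \emph{depth} of $z$ is $\min_{\ell\in\mathcal F}|\ell(z-x_0)|$, or $\infty$ if $\mathcal F$ is empty. Say that two lattice points are \emph{joined} if they are connected by a path with steps $\pm e_i$ whose vertices lie outside $\Sigma$ and have depth greater than $\rho$. Along such a path no form $\ell(z-x_0)$ should change sign, and we make this part of the definition: the path must stay in one chamber. All sign functions are then constant on it.

Let $z\in\Z^n$ have depth greater than $\rho+\kappa N$. The cube $z+\Pi$ lies in one chamber, at depth greater than $\rho$. Connect $a,a'\in z+\Pi$ by changing the coordinates one after the other. This path stays in the cube, has at most $2nN+1$ vertices, and up to translation depends only on $a'-a$. There are at most $2^n|\Pi|$ differences. By \eqref{eq:random}, the proportion of pairs $(a,a')$ that are not joined is at most $2^n(2nN+1)C/N^2<1/10$. Hence one class $J(z)$ of mutually joined points contains at least nine tenths of $z+\Pi$.

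If $z,z'$ are two such points and $|z-z'|\le1$, their cubes have more than a fifth of their points in common, so $J(z)=J(z')$. The points of depth greater than $r$ in a chamber $\Omega$ form a convex set. Rounding the points of a segment to lattice points, we see that $J(z)$ is the same class $J(\Omega)$ for all lattice points $z$ in this set. If $x\in\Omega$ is remote, then $x+\Pi$ misses $\Sigma$, so $x\in J(\Omega)$.

Now let $\Omega,\Omega'$ be chambers with a common facet in the hyperplane of $\ell$. Choose $i$ with $\ell(e_i)\neq0$ and a lattice point $w$ within distance one of the facet. Consider the path
\[
w+jMe_i,\qquad |j|\le r+\kappa+1.
\]
The facet is a cone, so we may take $w$ so far out that $|\ell'(z-x_0)|>r$, with constant sign, at all vertices $z$ of this path and for all $\ell'\ne\ell$. The endpoints then have depth greater than $r$, one in $\Omega$ and one in $\Omega'$. The path has $O(N)$ vertices. By \eqref{eq:random}, at most a tenth of its $\Pi$-translates meet $\Sigma$, and at most two tenths fail to have their endpoints in $J(\Omega)$ and $J(\Omega')$. So some translate connects these two classes and avoids $\Sigma$. Along it, the sign functions belonging to $\ell$ are monotone and the others are constant.

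Any two chambers are connected by a gallery which crosses each hyperplane at most once. Concatenating the paths found above along such a gallery proves the lemma.
\end{proof}

\subsection{A lemma about division algebras}

We use two classical facts about an affine space $V$ over $\K$. First, $V$ has no nontrivial connected finite \'etale cover \cite{SGA}. Second, a Brauer class of $\K(V)$ is ramified along only finitely many prime divisors of $V$, and it is trivial if it is ramified along none. The last assertion is purity together with $\operatorname{Br}(V)=0$; see \cite{CTS}.

\begin{lem}\label{lem:split}
Let $D$ be a finite-dimensional division algebra over $K=\K(V)$. Suppose that the translations by the vectors of a spanning subset of $V$ extend to ring automorphisms of $D$. Then $D=K$.
\end{lem}
\begin{proof}
These vectors generate a Zariski dense subgroup of $V$, so they preserve no proper nonempty closed subset. They do preserve the branch locus of the normalization of $V$ in the center of $D$. Hence this locus is empty and the center is $K$. They also preserve the union of the divisors along which $D$ is ramified. Hence $D$ is split.
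\end{proof}

\section{A family of orders parametrized by arrangements}\label{sec:family}

In this section the action of $\La$ on $X$ is minimal.

\subsection{Arrangements}

\begin{dfn}
A \emph{wall} is a prime divisor $W\subset X$ whose stabilizer $\La_W$ has rank $n-1$. Its \emph{normals} are the two surjections $\pm\ell:\La\to\Z$ which vanish on $\La_W$.
\begin{enumerate}[{\rm (i)}]
\item An \emph{arrangement} is a $\La$-invariant function $m$ from walls to $\Z_{\ge0}$ whose support $\W$ is a finite union of orbits.
\item An \emph{orientation} $o$ of $m$ is a choice of a normal $\ell_W$ for each $W\in\W$ such that, for each $W$, we have $\ell_{W+x}(x)>0$ whenever $|\ell_W(x)|$ is large enough.
\item The orientation is \emph{acyclic} if for each $\la\in X$ there is $\xi\in\La$ with $\ell_W(\xi)>0$ for all $W\in\W$ containing $\la$.
\end{enumerate}
\end{dfn}

Thus distant walls point outwards, and finitely many walls may be oriented at will. In what follows, ``a wall through $\la$'' means a member of $\W$ containing $\la$.

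Call a normal \emph{positive} if its first nonzero value on the basis is positive. For $W\in\W$ and $x\in\La$, put $s_W(x)=1$ if $\ell_{W+x}$ is positive, and $s_W(x)=-1$ otherwise. Let $\ell$ be the positive normal of $W$. Then $s_W(x)=\operatorname{sign}\ell(x)$ for $|\ell(x)|$ large. Since there are finitely many orbits, there is an integer $M\geq1$, independent of $W$, such that
\begin{equation}\label{eq:M}
s_W(x')\ge s_W(x)\qquad\text{whenever }\ell(x'-x)\ge M.
\end{equation}

\subsection{Construction of the order $B(\LL,m,o)$}

Let $\LL\subseteq\D$ be a strongly graded order. For $g\in\La$ define
\begin{equation}\label{eq:B}
\Delta_g=\sum_{\substack{W\in\W\\ s_W(0)<s_W(g)}}m(W)\,W,\qquad B_g=\LL_g\,I(\Delta_g).
\end{equation}
The sum is finite by the definition of an orientation. Comparing the eight possible triples of signs at each wall gives
\begin{equation}\label{eq:product}
B_{g'}B_g=B_{g+g'}\,I\Big(\sum_{s_W(0)=s_W(g+g')\ne s_W(g)}m(W)\,W\Big).
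\end{equation}
Hence $B=B(\LL,m,o)=\bigoplus_gB_g$ is an order. Localizing \eqref{eq:product} gives two rules.
\begin{enumerate}[{\rm (B1)}]
\item $x\sim_\la y$ if and only if $s_W(x)=s_W(y)$ for all walls $W$ through $\la$.
\item Suppose that, for every wall $W$ through $\la$, the function $s_W$ changes value at most once along $z_0,\dots,z_k$. Then $B_\la(z_{k-1},z_k)\cdots B_\la(z_0,z_1)=B_\la(z_0,z_k)$.
\end{enumerate}

\begin{prp}\label{prp:acyclic}
The order $B(\LL,m,o)$ is graded simple if and only if $o$ is acyclic. In that case only finitely many walls pass through each point.
\end{prp}
\begin{proof}
Let $o$ be acyclic. Suppose that $W$ and $W+y$ are walls through $\la$. For each $x$, the walls $W+x$ and $W+y+x$ meet, so they cannot have opposite normals. Thus $s_W$ has period $y$, which forces $\ell_W(y)=0$. Since $\La_W$ has finite index in $\ker\ell_W$, the last assertion follows.

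Let $\la\in X$ and $0\ne f\in R$. Choose a finite set $T\subset\La$ such that the $f^x$, $x\in T$, generate $R$, and choose $\xi$ as in the definition of acyclicity. For $j$ large, (B1) shows that all points of $j\xi+T$ are linked to $0$. At one of them, say $x$, we have $f(\la+x)\ne0$. So $B$ is graded simple by Lemma \ref{lem:simple}.

Conversely, let $B$ be graded simple and $\la\in X$. Choose finitely many walls $W_i$ through $\la$ which realize all the oriented normals that occur there. For $\rho$ large, let $f\neq0$ vanish on the finitely many walls $W_i+x$ with $|\ell_{W_i}(x)|\le\rho$. Lemma \ref{lem:simple} gives $\xi\sim_\la0$ with $|\ell_{W_i}(\xi)|>\rho$ for all $i$. By (B1), $\ell_{W_i}(\xi)=\ell_{W_i+\xi}(\xi)>0$.
\end{proof}

\subsection{The case of translations}\label{sec:translations}

Let $V$ be a finite-dimensional vector space, $R=\K[V]$, and let $\La$ act by translations through a homomorphism $\La\to V$ whose image spans $V$. A closed set which is stable under a subgroup of $\La$ is stable under the span of its image. Hence the action is minimal, and a subvariety with stabilizer of rank $n-1$ is a hyperplane. The walls are the hyperplanes $\{\ell=c\}$ with $\ell\in V^*$, $\ell(\La)=\Z$ and $c\in\K$.

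Invertible $R$-modules are free and $R^\times=\K^\times$. So a strongly graded order has the form $\LL=\bigoplus u_gR$ with $u_gu_{g'}\in\K^\times u_{g+g'}$. It is determined by the alternating bicharacter $q$ defined by
\[
u_gu_{g'}=q(g,g')\,u_{g'}u_g,
\]
and every $q$ occurs. We write $B(\La,m,o,q)$ for $B(\LL,m,o)$.

The bicharacter depends only on $\D$. Indeed, rescaling $u_g$ and $u_{g'}$ by rational functions multiplies their commutator by factors $f^x/f$, whose numerator and denominator have the same leading form. If $\La\subset V$, then $V^*$ is a torus which induces the grading, so graded simplicity is the same as simplicity.

\begin{lem}\label{lem:fg}
The algebra $B(\La,m,o,q)$ is finitely generated, and its Gelfand--Kirillov dimension is $\dim V+\rank\La$.
\end{lem}
\begin{proof}
Cover $\RR^n$ by finitely many simplicial cones with generators $g_i\in M\La$, on which no normal changes sign. Let $g$ be a lattice point of such a cone whose coefficient of $g_i$ is at least one. For $W\in\W$, either $g_i\in\La_W$, or $s_W$ is monotone along $0,g,g+g_i$ by \eqref{eq:M}. Thus $B_{g+g_i}=B_{g_i}B_g$ by \eqref{eq:product}, so finitely many $B_g$ generate $B$.

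Products of $N$ generators lie in the span of the $u_gf$ with $|g|$ and $\deg f$ in $O(N)$. Conversely, for nonzero $X_i\in B_{e_i}$ and monomials $f$, the elements $X_1^{j_1}\cdots X_n^{j_n}f$ are linearly independent. This gives the dimension.
\end{proof}

\subsection{Hypertoric enveloping algebras}\label{sec:hypertoric}

We remain in the case of translations. Let $E$ be a finite set. For $\alpha\in E$ let $c_\alpha\in\K$, and let $\ell_\alpha\in V^*$ be integral on $\La$. Define $\gamma:\La\to\Z^E$ by $\gamma(g)=(\ell_\alpha(g))_\alpha$. Let $\mathbb A_E$ be the Weyl algebra with $[y_\alpha,x_\alpha]=1$, with its usual $\Z^E$-grading. The algebra
\begin{equation}\label{eq:hypertoric}
\Big(\bigoplus_{g\in\La}(\mathbb A_E)_{\gamma(g)}\otimes\LL_g\Big)\Big/\big(x_\alpha y_\alpha\otimes1-1\otimes(\ell_\alpha-c_\alpha)\mid\alpha\in E\big)
\end{equation}
is a \emph{twisted hypertoric enveloping algebra}. The elements by which we divide are central. If $q=1$ and $\rank\La=\dim V$, then $\LL$ is the ring of differential operators on an algebraic torus, and \eqref{eq:hypertoric} is one of the algebras of \cite{MVdB}. The algebra \eqref{eq:hypertoric} is always noetherian, being a quotient of the part of the noetherian ring $\mathbb A_E\otimes\LL$ with degrees in a subgroup.

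The first Weyl algebra embeds in the skew Laurent ring with relation $hw=w(h+1)$, by $x\mapsto w(h+1)$ and $y\mapsto w^{-1}$. Then $xy\mapsto h$ and $x^k\mapsto w^k(h+1)\cdots(h+k)$. Applying this for each $\alpha$ identifies \eqref{eq:hypertoric} with the order
\begin{equation}\label{eq:hypertoric2}
\bigoplus_{g\in\La}u_g\prod_{\alpha\in E}\ \prod_{1\le j\le\ell_\alpha(g)}(\ell_\alpha-c_\alpha+j)\,R\ \subseteq\ \LL .
\end{equation}

Fix a $\Q$-linear map $\pr:\K\to\Q$ with $\pr(1)=1$. The \emph{standard orientation} of an arrangement is defined as follows. If $W=\{\ell=c\}$ with $\ell$ positive, then $\ell_W=\ell$ when $\pr(c)\ge0$, and $\ell_W=-\ell$ otherwise. We denote the corresponding order by $H(\La,m,q)$.

Let $\la\in V$ be a closed point. The map $\ell\mapsto\pr(\ell(\la))$ is additive on the group of linear forms that are integral on $\La$. So there is $x_0\in\Q^n$ with $\ell(x_0)=-\pr(\ell(\la))$ for all such $\ell$. For a wall $W$ through $\la$ with positive normal $\ell$, we get
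\begin{equation}\label{eq:central}
s_W(x)=1\iff\ell(x-x_0)\ge0 .
\end{equation}

\begin{prp}\label{prp:H}
$H(\La,m,q)$ is a graded simple twisted hypertoric enveloping algebra.
\end{prp}
\begin{proof}
Let $E$ list each orbit in $\W$ as often as its multiplicity. Represent the orbit $\alpha$ by the wall $\{\ell_\alpha=c_\alpha\}$ with $\ell_\alpha$ positive and $0\le\pr(c_\alpha)<1$. Then \eqref{eq:B} becomes \eqref{eq:hypertoric2}.

Choose $\xi_0\in\La$ on which the finitely many positive normals take positive values. By \eqref{eq:central}, the condition of acyclicity at $\la$ is satisfied by $\xi=\xi_0-jx_0$, for $j$ large and sufficiently divisible. It is enough to test closed points, so Proposition \ref{prp:acyclic} applies.
\end{proof}

\section{Examples}\label{sec:examples}

In (1)--(4) we take $q=1$.

\begin{enumerate}[{\rm (1)}]
\item (No walls) If $\La=\Z^n\subset\K^n$ and $m=0$, then $B$ is the ring of differential operators on $(\K^\times)^n$.

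\item (Coordinate walls) Let $\La=\Z^n\subset\K^n$. Take the walls $\{h_i=j\}$, $j\in\Z$, with multiplicity one, oriented by $h_i$ for $j\ge0$ and by $-h_i$ for $j<0$. Then $B$ is the $n$-th Weyl algebra.

\item (Rank one) For $\Z\subset\K$ every orientation is acyclic. The algebras $H(\Z,m,1)$ are the generalized Weyl algebras over $\K[h]$ whose defining polynomial has no two distinct roots congruent modulo $\Z$. Other orientations give algebras that need not be generated in degrees $0$ and $\pm1$. For instance, orient $\{h=j\}$ positively exactly when $j\in\{0,2,3,\dots\}$. This gives the ring of differential operators on the cusp $\K[x^2,x^3]$.

\item (Special linear Lie algebras) Let $n\ge2$, and let the root lattice act on the affine space $h_0+\dots+h_n=\nu$. Orient the walls $\{h_i=j\}$ as in (2). We obtain the quotient of $U(\mathfrak{sl}_{n+1})$ studied in \cite{HS}. The normals $h_i$ have sum zero on the lattice, so acyclicity fails exactly at integral points whose coordinates are all nonnegative or all negative. Hence the algebra is simple if and only if $\nu\notin\Z$ or $-n\le\nu\le-1$.

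\item (Difference operators) Let $p\in\K^\times$ have infinite order, and let $e_i$ multiply the $i$-th coordinate of $X=(\K^\times)^n$ by $p$. The closure of a subgroup of rank $k$ has dimension $k$. So the action is minimal, the walls are the subvarieties $\{z^\ell=c\}$ with $\ell$ primitive, and no smaller subvariety has a stabilizer of rank $n-1$.
\end{enumerate}

\section{The arrangement of an order}

\subsection{Codimension one}

Let $A\subseteq\D$ be an order, and assume that the action is minimal.

\begin{lem}\label{lem:ends}
\begin{enumerate}[{\rm (a)}]
\item For all prime divisors $W$ outside finitely many orbits, all points of $\La$ are linked at $W$.
\item If $W$ is not a wall, one linkage class at $W$ contains all but finitely many cosets of $\La_W$.
\item If $W$ is a wall and $\ell$ is one of its normals, one linkage class at $W$ contains all $x$ with $\ell(x)$ large enough.
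\end{enumerate}
\end{lem}
\begin{proof}
Choose nonzero $t_i\in A_{-e_i}A_{e_i}$. Then $x\sim_Wx+e_i$ unless $t_i$ vanishes on $W+x$. This proves (a). It also shows that, for a given $W$, the exceptional $x$ lie in finitely many cosets of $\La_W$.

The same holds for any basis of $\La$. Let $\La_W$ have rank $n-k$; then $k\ge1$ by minimality. Take a basis whose last $n-k$ vectors span the saturation of $\La_W$. The first $k$ coordinates of the exceptional $x$ are bounded. The complement of a cube in $\Z^k$ is connected if $k\ge2$, and consists of two rays if $k=1$. This proves (b) and (c).
\end{proof}

We call the classes in (b) and (c) the \emph{ends} at $W$. If $W$ is a wall, take $x$ and $y$ in the ends given by its two normals, and define $m_A(W)\geq0$ by
\[
A_W(y,x)A_W(x,y)=I(W+x)^{m_A(W)}R_{W+x}.
\]
By \eqref{eq:link} this does not depend on $x$ and $y$. It is symmetric in the two ends, because $\ord_{W+x}(ba)=\ord_{W+y}(ab)$ for $a\in\D_{y-x}$ and $b\in\D_{x-y}$. It vanishes exactly when the two ends coincide. The function $m_A$ is $\La$-invariant, so it is an arrangement by Lemma \ref{lem:ends}(a). By \eqref{eq:product}, the arrangement of $B(\LL,m,o)$ is $m$.

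\begin{prp}\label{prp:context}
Let $o$ be any orientation of $m_A$. There are a strongly graded order $\LL\subseteq\D$ and nonzero graded subspaces $P,P'\subseteq\D$ such that, with $B=B(\LL,m_A,o)$,
\[
\begin{pmatrix}\bar A&P\\P'&B\end{pmatrix}
\]
is a subring of $M_2(\D)$. If $A$ is graded simple, then $\bar A=B(\LL,m_A,o)$ for some $\LL$ and $o$.
\end{prp}
\begin{proof}
For each prime divisor $W$ choose $r_W\in\La$ in the end given by $\ell_W$ if $W\in\W$, and in the unique end otherwise. By Lemma \ref{lem:ends} and the definition of an orientation, this end contains $0$ for all but finitely many $W$. In that case take $r_W=0$. Choose a nonzero $a_W\in\D_{r_W}$, with $a_W=1$ if $r_W=0$. Define
\begin{align*}
P_g&=\bigcap_WA_W(r_W,g)\,a_W,\qquad\qquad
P'_g=\bigcap_Wa_{W+g}^{-1}\,A_W(0,g+r_{W+g}),\\
B_g&=\bigcap_Wa_{W+g}^{-1}\,A_W(r_W,g+r_{W+g})\,a_W .
\end{align*}
In each intersection, the term indexed by $W$ is a free $R_W$-submodule of rank one in $\D_g$, and equals $A_gR_W$ for almost all $W$. Hence each intersection is an invertible $R$-module with these localizations. Closure under matrix multiplication can be checked at each $W$. There the factors $a_{W+g}^{\pm1}$ cancel, and it reduces to $A_W(y,z)A_W(x,y)\subseteq A_W(x,z)$. Also $B_0=R$, so $B$ is an order.

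We have
\[
B_W(x,y)=a_{W+y}^{-1}\,A_W(x+r_{W+x},\,y+r_{W+y})\,a_{W+x}.
\]
The point $x+r_{W+x}$ lies in an end of $A$ at $W$, namely the one given by $\ell_{W+x}$ if $W\in\W$. So in $B$ all points are linked at $W\notin\W$. At $W\in\W$ there are two classes, the level sets of $s_W$, and passing from one to the other and back gives the $m_A(W)$-th power of the maximal ideal. By \eqref{eq:link}, $B$ therefore satisfies \eqref{eq:product}. It follows that the modules $\LL_g=B_gI(\Delta_g)^{-1}$ satisfy $\LL_{g'}\LL_g=\LL_{g+g'}$. Thus $B=B(\LL,m_A,o)$.

Suppose that $A$ is graded simple. Apply Lemma \ref{lem:simple} at $W$ to a function vanishing on the finitely many divisors $W+x$ with $x$ in no end. It shows that $0$ lies in an end at $W$. For $W\in\W$ let $\ell_W$ be the normal giving this end. By Lemma \ref{lem:ends}(c) this is an orientation. For it all $r_W$ are zero, so $B=\bar A$.
\end{proof}

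\subsection{Simple orders}

To pass from divisors to arbitrary points we use the following observation.

\begin{lem}\label{lem:equality}
Let $A\subseteq B=B(\LL,m,o)$ be an order and let $M$ satisfy \eqref{eq:M}. Let $Z$ be the union of the supports of $B_g/A_g$ for $g\in\{\pm e_i,\pm Me_i\}$, and put $\Sigma_\la=\{z\in\La\mid\la+z\in Z\}$. Suppose that $x$ and $y$ are connected by a path with these steps which avoids $\Sigma_\la$, and along which $s_W$ changes value at most once for every wall $W$ through $\la$. Then $A_\la(x,y)=B_\la(x,y)$.
\end{lem}
\begin{proof}
Equality holds for each step, by the definition of $Z$. Multiply the steps and use (B2).
\end{proof}

\begin{thm}\label{thm:graded}
Let $A$ be a graded simple $\Z^n$-graded domain with all components nonzero, such that $A_0$ is a finitely generated commutative algebra. Then $\Z^n$ acts minimally on $X=\Spec A_0$, and the reflexive hull of $A$ is $B(\LL,m,o)$ for a unique triple $(\LL,m,o)$. The orientation $o$ is acyclic. Moreover, $A$ coincides with its hull away from the translates of finitely many subvarieties of codimension at least two whose stabilizers have rank $n-1$. If $X$ has no such subvarieties, then $A=B(\LL,m,o)$.
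\end{thm}

\begin{proof}
We first show that $A$ is an order. Put $R=A_0$. Multiplication by a nonzero element of $A_{-g}$ embeds $A_g$ in $R$ on either side. So $A_g$ is finitely generated of rank one on both sides. Hence $R\setminus\{0\}$ is an Ore set. In the localization $\D$, nonzero homogeneous elements are invertible, and conjugation defines an action of $\La=\Z^n$ on $K=\D_0$.

The finitely generated right $R$-module $A_g$ is stable under right multiplication by $R^g$, so $R^g$ is integral over $R$. Thus the normalization $\tilde R$ is $\La$-stable. Let $\mathfrak c\ne0$ be the conductor of $\tilde R$ into $R$. Graded simplicity gives $1\in\sum_gA_{-g}\mathfrak cA_g$, while
\[
\tilde RA_{-g}\mathfrak cA_g=A_{-g}\tilde R\mathfrak cA_g\subseteq R .
\]
So $R=\tilde R$ is $\La$-stable, and $A$ is an order. If $J$ is a $\La$-stable ideal of $R$, then $(AJA)_0=J$. Hence the action is minimal.

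By Proposition \ref{prp:context}, $\bar A=B=B(\LL,m,o)$. Every nonzero graded ideal of $B$ meets $R$, so $B$ is graded simple and $o$ is acyclic. The triple is unique: $m=m_B$, the orientation is determined by (B1), and $\LL$ by \eqref{eq:B}.

Let $Z$ and $\Sigma_\la$ be as in Lemma \ref{lem:equality}. We claim that
\begin{equation}\label{eq:claim}
\text{if $\Sigma_\la$ is $C$-thin for some $C$, then $A_\la(x,y)=B_\la(x,y)$ for all $x,y$.}
\end{equation}
Only finitely many walls pass through $\la$. Let $\mathcal F$ be the set of their positive normals. For $x_0=0$ and $\rho$ large, their functions $s_W$ satisfy \eqref{eq:signfn}. Take $r$ from Lemma \ref{lem:paths}. Let $f\ne0$ vanish on $Z-z$ for $|z|\le r$, and on $W+z$ for all walls $W$ through $\la$ and all $z$ with $|\ell_W(z)|\le r$. Every $x'$ with $f(\la+x')\ne0$ is remote. By Lemma \ref{lem:simple}, $x$ and $y$ are linked in $A$ to remote points $x'$ and $y'$. Lemmas \ref{lem:paths} and \ref{lem:equality} give $A_\la(x',y')=B_\la(x',y')$. Applying \eqref{eq:link} to both $A$ and $B$ proves \eqref{eq:claim}.

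The components of $Z$ have codimension at least two. Let $Z'$ be the union of all translates of those components whose stabilizers have rank $n-1$. Suppose that $Z\not\subseteq Z'$. Among the components of $Z$ with generic point outside $Z'$, take one of largest dimension, and let $\la$ be its generic point. If $\la+z\in Z$, then $\la+z$ lies on a component of the same kind, so it is the generic point of that component. Hence $\Sigma_\la$ is a finite union of cosets of the stabilizer of $\la$. This stabilizer has rank at most $n-2$, so $\Sigma_\la$ is thin. Now \eqref{eq:claim} contradicts $\la\in Z$.

Thus $Z\subseteq Z'$. For $\la\notin Z'$ the set $\Sigma_\la$ is empty, and \eqref{eq:claim} gives $A_gR_\la=B_gR_\la$ for all $g$.
\end{proof}

\subsection{Arbitrary orders over a polynomial ring}

We return to the case of translations and drop the assumption of simplicity. The point of the next proposition is that $f$ does not depend on the degree.

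\begin{prp}\label{prp:conductor}
Let $A\subseteq H=H(\La,m,q)$ be an order such that $H_g/A_g$ is supported in codimension at least two for $g=\pm e_1,\dots,\pm e_n$. Then $fHf\subseteq A$ for some nonzero $f\in R$.
\end{prp}
\begin{proof}
For the standard orientation we may take $M=1$. Let $Z$ and $\Sigma_\la$ be as in Lemma \ref{lem:equality}, where $\la$ is a closed point. The preimage of $Z$ under the surjection $\K^n\to V$ has dimension at most $n-2$, and $\Sigma_\la$ is the set of lattice points on a translate of it. By slicing with coordinate hyperplanes and B\'ezout's inequality, an irreducible variety of dimension $k$ and degree $\delta$ has at most $\delta N^k$ points in a product of $N$-element sets. Hence all $\Sigma_\la$ are $C$-thin for one constant $C$.

By \eqref{eq:central}, the functions $s_W$ of the walls through $\la$ satisfy \eqref{eq:signfn} with $\rho=1$ and a point $x_0$ depending on $\la$. Only finitely many sets of normals occur, so one number $r$ serves in Lemma \ref{lem:paths} for all $\la$. Let $f_0\ne0$ vanish on $Z-z$ for $|z|\le r$, and on the finitely many walls $\{\ell=c\}\in\W$ with $|\pr(c)|\le r$. If $f_0(\la+x)\neq0$, then $x$ is remote. Therefore
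\begin{equation}\label{eq:generic}
A_\la(x,y)=H_\la(x,y)\qquad\text{whenever }f_0(\la+x)f_0(\la+y)\ne0 .
\end{equation}

Choose a finite set $T$ such that the $f_0^z$, $z\in T$, generate $R$. For $z\in T$ choose nonzero $a_z\in A_z$ and $a'_z\in A_{-z}$, and put $f=\prod_{z\in T}a'_za_z$. Given $g$ and $\la$, there are $z,w\in T$ with $f_0(\la+z)f_0(\la+g+w)\ne0$. By \eqref{eq:generic},
\[
a_wH_ga'_z\subseteq A_\la(z,g+w),\qquad\text{so}\qquad(a'_wa_w)H_g(a'_za_z)\subseteq A_\la(0,g).
\]
Thus $fH_gf\subseteq A_gR_\la$ for all closed points $\la$, and so $fH_gf\subseteq A_g$.
\end{proof}

\begin{thm}\label{thm:orders}
In the case of translations, let $A\subseteq\D$ be any order. There are an order $H=H(\La,m_A,q)\subseteq\D$ and nonzero homogeneous $a,b\in\D$ such that
\[
aHb\subseteq A\qquad\text{and}\qquad bAa\subseteq H .
\]
If $A$ is graded simple, then it is Morita equivalent to $H$ by graded bimodules.
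\end{thm}
\begin{proof}
Apply Proposition \ref{prp:context} with the standard orientation, so that $B=H$. The nonzero graded ideal $P'P$ equals $H$ by Proposition \ref{prp:H}. Write $1=\sum_jp'_jp_j$ with homogeneous $p_j\in P$ and $p_j'\in P'$. Put
\[
U=\sum_j\ \sum_{g\in\{0,\pm e_1,\dots,\pm e_n\}}p_jH_g\subseteq P,\qquad U'=\sum_jRp'_j\subseteq P'.
\]
These are finitely generated $R$-modules, and $UU'\subseteq\bar A$. Since each $\bar A_g/A_g$ is supported in codimension at least two, there is an ideal $\mathfrak a\subseteq R$, with zero set of codimension at least two, such that $U\mathfrak aU'\subseteq A$.

Let $A'\subseteq H$ be the subring generated by $R$ and $\mathfrak aU'U$. It contains $\mathfrak aH_{\pm e_i}$, so it is an order to which Proposition \ref{prp:conductor} applies. Say $fHf\subseteq A'$. The set $UA'\mathfrak aU'$ is a sum of powers of $U\mathfrak aU'$, so it lies in $A$. Take nonzero homogeneous $p\in U$ and $p'\in\mathfrak aU'$, and put $a=pf$ and $b=fp'$. Then $aHb\subseteq A$ and $bAa\subseteq P'\bar AP\subseteq H$.

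The bimodules $AaH$ and $HbA$ form a Morita context whose two products are nonzero graded ideals of $A$ and $H$. This gives the last assertion.
\end{proof}

\section{Algebras with a large torus}

\subsection{Simple domains of minimal growth}

\begin{thm}\label{thm:growth}
Let $A$ be a finitely generated simple domain, and $\h\subseteq A$ a torus of dimension $n\ge1$ containing no nonzero central element. Then $\GK A\ge 2n$, and the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\GK A<2n+1$;
\item there is an isomorphism $A\simeq B(\La,m,o,q)$ which is the identity on $\h$, where $\La\subset\h^*$ is a spanning subgroup of rank $n$ and $o$ is acyclic.
\end{enumerate}
The quadruple in {\rm (ii)} is unique, every such quadruple occurs, and $A$ is Morita equivalent to $H(\La,m,q)$.
\end{thm}

\begin{proof}
Put $V=\h^*$, $R=S(\h)$ and $\La=\{g\in V\mid A_g\ne0\}$. Since $A$ is a finitely generated domain, $\La$ is a finitely generated monoid. It is a group because $1\in AA_gA$ for $g\in\La$. It spans $V$ because $\h$ has no nonzero central element. So its rank $\nu$ is at least $n$.

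We have $fa=af^g$ for $f\in R$ and $a\in A_g$. Hence the kernel of $R\to A$ is $\La$-stable, and therefore zero. Also $R\setminus\{0\}$ is an Ore set, so $A$ embeds in the domain $A\otimes_RK$.

Choose nonzero $X_i\in A_{e_i}$ and $Y_i\in A_{-e_i}$. Let $U$ be a finite-dimensional graded generating subspace containing $1$, $\h$ and all $X_i,Y_i$. Let $c_N$ be the dimension of $(U^N)_0$ over $\K$, and $d_N$ the dimension of its $K$-span. Multiplying by polynomials in $\h$, and by monomials in the $X_i$, gives
\[
c_{2N}\ge d_NN^n/n!\qquad\text{and}\qquad\dim U^{(\nu+1)N}\ge c_NN^\nu .
\]
Thus $\GK A\ge n+\nu\ge2n$.

(i)$\Rightarrow$(ii): The same inequalities show that $\nu=n$ and that, for some $\delta>0$ and all large $N$,
\begin{equation}\label{eq:growth}
d_N\le N^{1-\delta},\qquad c_N\le N^{n+1-\delta}.
\end{equation}

We first prove that $A_0\subseteq K$. For $r\ge2$ let $D_r$ be the $K$-algebra generated by $(U^r)_0$. The powers of the $K$-span of $(U^r)_0$ increase strictly until they reach $D_r$. Therefore
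\begin{equation}\label{eq:min}
d_{rj}\ge\min(j,\dim_KD_r).
\end{equation}
By \eqref{eq:growth}, $D_r$ is finite-dimensional, hence a division algebra. In particular $X_iY_i$ and $Y_iX_i$ are invertible, and so is $X_i$. The formula $X_iaX_i^{-1}=(X_iaY_i)(X_iY_i)^{-1}$ shows that $X_iD_rX_i^{-1}\subseteq D_{r+2}$. If $D_r=D_{r+2}$, then conjugation by each $X_i$ is an automorphism of $D_r$, and Lemma \ref{lem:split} gives $D_r=K$.

So if $D_r\ne K$ for some $r$, the chain $D_r\subset D_{r+2}\subset\cdots$ is strictly increasing. As these are division algebras, $\dim_KD_{r+2s}\ge2^s$. By \eqref{eq:min}, $d_N\ge2^s$ for $N=(r+2s)2^s$, which contradicts \eqref{eq:growth}. Hence $A_0\subseteq K$.

Next we prove that $A_0=R$. Suppose that $a\in A_0$ has a pole along a prime divisor $W$. Choose $i$ such that the divisors $W_j=W-je_i$, $j\in\Z$, are distinct. After replacing $W$ by one of them, we may assume that $a$ has no pole along $W_j$ for $j>0$. Put $t=Y_iX_i$ and $T=\sum_j|\ord_{W_j}t|$. The element
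\[
a_{j,s}=Y_i^ja^sX_i^j=t\,t^{e_i}\cdots t^{(j-1)e_i}\,(a^{je_i})^s
\]
has order at least $-T$ along $W_k$ for $k>j$. Its order along $W_j$ is strictly decreasing in $s$, and is less than $-T$ for $s>2T$.

Choose $n-1$ coordinates on $V$ which are algebraically independent on $W$, and hence on each $W_j$. Consider the elements $a_{j,s}f$, where $1\le j\le N$, $2T<s\le2T+N$, and $f$ is a monomial of degree at most $N$ in these coordinates. They are linearly independent over $\K$. Indeed, in a relation take the largest $j$ that occurs, then the largest $s$, and compare orders along $W_j$. There are at least $N^{n+1}/(n-1)!$ of them, and they lie in $(U^{4N+2T})_0$. This contradicts \eqref{eq:growth}.

Thus $A_0=R$, and $\La$ acts on it by translations. Theorem \ref{thm:graded} and Section \ref{sec:translations} give (ii) and the uniqueness of the quadruple. Theorem \ref{thm:orders} gives the Morita equivalence.

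(ii)$\Rightarrow$(i): By Proposition \ref{prp:acyclic} and Lemma \ref{lem:fg}, every quadruple as in (ii) gives a finitely generated simple domain of Gelfand--Kirillov dimension $2n$.
\end{proof}

\subsection{Algebras with a faithful simple weight module}

Let $\La$ be a finitely generated subgroup of $\h^*$, with span $V$. Restriction to $V$ maps $\h$ into $H(\La,m,q)$. A bimodule over two algebras receiving maps from $\h$ is a \emph{weight bimodule} if the operators $p\mapsto hp-ph$ are simultaneously diagonalizable on it.

\begin{thm}\label{thm:primitive}
Let $A$ be a finitely generated algebra with a torus $\h$ whose centralizer is a finitely generated $S(\h)$-module. Suppose that $A$ is simple or, more generally, has a faithful simple weight module. Then there are a simple algebra $H=H(\La,m,q)$ with $\La\subset\h^*$ and a Morita context $({}_AP_H,{}_HP'_A)$ of weight bimodules such that $P'P=H$ and $PP'$ is the smallest nonzero ideal of $A$. In particular, if $A$ is simple then it is Morita equivalent to $H$.
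\end{thm}

\begin{proof}
There is a maximal ideal $\mathfrak m$ of $S(\h)$ with $A_0\mathfrak m\ne A_0$, and a simple quotient of $A/A\mathfrak m$ is a weight module. It is faithful if $A$ is simple. So in all cases we may fix a faithful simple weight module $L$.

\emph{Step 1: the support of $L$.} Let $Z\subseteq\h^*$ be the Zariski closure of the set of weights of $L$, and let $d=\dim Z$. For homogeneous $a\in A$, let $Z(a)$ be the closure of $\{\mu\mid aL_\mu\ne0\}$. For $f\in S(\h)$, we have $af=0$ if and only if $f$ vanishes on $Z(a)$.

Since $Z(ab)\subseteq Z(b)\cap(Z(a)-\deg b)$, the homogeneous $a$ with $\dim Z(a)<d$ are the homogeneous elements of an ideal $T$. If $T\ne0$, then $v\in T_0v$ for every weight vector $v$, because $L$ is simple and faithful. But $T_0$ is a finitely generated $S(\h)$-module, so $Z$ would be covered by finitely many sets $Z(t)$ of smaller dimension. Hence $T=0$. Applying this to the elements $af$, we see that all components of $Z(a)$ have dimension $d$. So $Z(a)$ and $Z(a)+\deg a$ are unions of components of $Z$.

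Let $\mu,\mu'$ be weights of $L$, each lying on just one component of $Z$, say $Y$ and $Y'$. Some $a\in A_{\mu'-\mu}$ is nonzero on $L_\mu$. Then $Y\subseteq Z(a)$, so $Y+(\mu'-\mu)=Y'$. Such weights are dense in each component. Taking $Y'=Y$ shows that $Y$ is a coset of its stabilizer, which is a linear subspace $V\subseteq\h^*$. Hence $Z$ is a finite union of cosets of $V$.

\emph{Step 2: a crossed product.} Choose a complement $\h'$ of $V^\perp$ in $\h$ and put $R=S(\h')=\K[V]$. By Step 1, $A$ is torsion-free over $R$, and $A_0$ is a finitely generated $R$-module. The set $R\setminus\{0\}$ is an Ore set. Let $Q=A\otimes_RK\supseteq A$ be the localization. Then $Q_0$ is a finite-dimensional $K$-algebra.

For nonzero $a\in A_g$ there is $b\in A_{-g}$ such that $ba$ fixes a nonzero vector of $L$, and so is not nilpotent. Hence $Q_0$ is semisimple, and $Q_{-g}a\ne0$ for all nonzero $a\in Q_g$. Let $\varepsilon\in Q_0$ be a primitive idempotent and put $\D=\varepsilon Q\varepsilon$. For nonzero $a\in\D_g$, the nonzero submodule $Q_{-g}a$ of the simple module $Q_0\varepsilon$ contains $\varepsilon$. So all nonzero homogeneous elements of $\D$ are invertible. Their degrees form a group $\La$, which is finitely generated because $A$ is.

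Let $\eta\in A_0$ be a nonzero $R$-multiple of $\varepsilon$. The components of $Z$ are disjoint, so they define central idempotents of $Q_0$. Hence $Z(\eta)$ is a single component $Y$. For nonzero $a\in\eta A_g\eta$, both $Z(a)$ and $Z(a)+g$ equal $Y$, so $\La\subseteq V$. If $\eta L_\mu$ and $\eta L_{\mu'}$ are nonzero, then $\eta A_{\mu'-\mu}\eta\ne0$ by the simplicity of $L$. Such weights are dense in $Y$, so $\La$ spans $V$.

Conjugation by the homogeneous elements of $\D$ extends the translations by $\La$ to the division algebra $\D_0$. By Lemma \ref{lem:split}, $\D_0=K\varepsilon$. Thus $\D$ is a crossed product as in Section \ref{sec:translations}.

\emph{Step 3: the context.} The degree zero part of the ring $A'=R\varepsilon+\eta A\eta$ is a subring of $K\varepsilon$ which is finite over $R$. So it equals $R\varepsilon$, and $A'$ is an order in $\D$. Take $H$, $a$ and $b$ from Theorem \ref{thm:orders} for $A'$. The algebra $H$ is simple because $\La\subset V$. Inside $Q$ put
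\[
P=A\eta aH,\qquad P'=Hb\eta A .
\]
These are weight bimodules, since they are graded and each element of $V^\perp$ acts on $\varepsilon$ by a scalar. We have $PP'\subseteq A\eta A'\eta A\subseteq A$. Also $P'P=Hb(\eta A\eta)aH$ is a nonzero ideal of $H$, so it equals $H$. In particular $I=PP'$ is a nonzero ideal of $A$.

Let $J$ be any nonzero ideal of $A$. Since $A$ is primitive, $IJI\ne0$. Hence $P'JP$ is a nonzero ideal of $H$, so it equals $H$. Therefore $I=P(P'JP)P'\subseteq J$.
\end{proof}

\begin{cor}
If the algebra $A$ in Theorem \ref{thm:primitive} is simple, then it is noetherian and $\GK A=\dim V+\rank\La$. Its Goldie quotient ring is a matrix ring over the division ring of fractions of $\LL=\bigoplus_{g\in\La}u_g\K[V]$.
\end{cor}
\begin{proof}
These statements hold for $H$ and are preserved by Morita equivalence.
\end{proof}

\subsection{Uniqueness of the invariants}

\begin{thm}\label{thm:unique}
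Let $\La,\La'$ be finitely generated subgroups of $\h^*$. The following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $H=H(\La,m,q)$ and $H'=H(\La',m',q')$ are Morita equivalent by weight bimodules;
\item $\La=\La'$, $q=q'$, and $m'$ is a translate of $m$ by a vector in the span $V$ of $\La$.
\end{enumerate}
\end{thm}
\begin{proof}
(ii)$\Rightarrow$(i): A translation of $V$ changes the elements of $\h$ by scalars, and identifies $H'$ with a simple order that has arrangement $m$ and bicharacter $q$. Apply Theorem \ref{thm:orders}.

(i)$\Rightarrow$(ii): Let $P,P'$ be weight bimodules with $PP'=H$ and $P'P=H'$. If $p\in P$ and $p'\in P'$ are nonzero, then $Pp'$ and $pP'$ are nonzero subsets of the domain $H$, so $p'p\ne0$. Likewise $pp'\ne0$. Take $p$ and $p'$ to be weight vectors. After multiplying $p'$ by an element of $H$, their weights are $\nu$ and $-\nu$. The map $a\mapsto p'ap$ embeds $H_g$ in $H'_g$, and similarly in the other direction. So $\La=\La'$.

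Put $t=p'p\in R$, let $\D'$ be the crossed product containing $H'$, and define $\theta:H\to\D'$ by $\theta(a)=t^{-1}p'ap$. Multiplication by $p'$ is injective on $P\otimes_RK$, so $\theta(a)$ is characterized by $ap=p\theta(a)$. Hence $\theta$ is a graded embedding of algebras, with $\theta(h)=h+\nu(h)$ for $h\in\h$. In particular $\nu\in V$. Thus $\theta(H)$ is an order in $\D'$ with bicharacter $q$, and its arrangement is a translate of $m$. Since the bicharacter depends only on the crossed product, $q=q'$.

Finally $t\theta(H)\subseteq H'$, and $H't=\theta(pH'p')\subseteq\theta(H)$. If $W$ is a wall with normal $\ell$, then $t$ is a unit at $W+x$ for $|\ell(x)|$ large. So $\theta(H)_W(x,y)=H'_W(x,y)$ when $|\ell(x)|$ and $|\ell(y)|$ are large, and the two orders have the same arrangement.
\end{proof}

\section{Relation to TGW algebras and enveloping algebras}\label{sec:relation}

\subsection{TGW algebras and multiquivers}

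We need only the following facts, for which see \cite{FH} and \cite{HS}. A consistent TGW algebra $A$ of rank $n$ over a commutative domain $R$ is a $\Z^n$-graded domain with $A_0=R$. It has generators $X_i,Y_i$ of degrees $\pm e_i$, with $X_ir=\sigma_i(r)X_i$ and $Y_iX_i=t_i\ne0$. Moreover,
\begin{equation}\label{eq:consistency}
\sigma_i\sigma_j(t_it_j)\in\K^\times\sigma_i(t_i)\sigma_j(t_j)\qquad(i\ne j).
\end{equation}
So if $R$ is finitely generated, $A$ is an order, with $f^{e_i}=\sigma_i^{-1}(f)$. An integer matrix is the incidence matrix of a multiquiver when each row has at most one positive and at most one negative entry.

\begin{cor}\label{cor:tgw}
Let $A$ be a consistent TGW algebra over $\K[V]$ in which the $\sigma_i$ are translations by vectors that span $V$. Then the normals of $m_A$ are the rows of the incidence matrix $\gamma$ of a multiquiver. If $A$ is graded simple, then each $A_g$ is a free $\K[V]$-module of rank one, and $A$ is Morita equivalent to an algebra \eqref{eq:hypertoric} with this matrix $\gamma$.
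\end{cor}
\begin{proof}
The first assertion also follows from the reduction to rank two in \cite{HR}; here is a direct argument. Let $W$ be a wall with $m_A(W)>0$ and normal $\ell$, and put $\ell_i=\ell(e_i)$. For $k=\ell(x)$ let $w_i(k)=\ord_{W+x}t_i\geq0$. By \eqref{eq:consistency},
\[
w_i(k)+w_j(k)=w_i(k+\ell_j)+w_j(k+\ell_i).
\]
Multiplying by $k$ and summing gives $\ell_j\sum_kw_i(k)+\ell_i\sum_kw_j(k)=0$. If $\ell_i\ne0$ then $w_i\ne0$, since otherwise a line in the direction $e_i$ would link the two ends. Hence $\ell_i\ell_j\le0$ for $i\ne j$. The other assertions follow from Theorems \ref{thm:graded} and \ref{thm:orders}.
\end{proof}

\begin{example}
Let $\La=\Z^3\subset\K^3$, and let $m$ have seven orbits of walls, with any three of their normals linearly independent. Then $H(\La,m,1)$ is a simple domain. Its degree zero part is $\K[V]$, so all its simple weight modules are completely pointed. For any basis of $\La$, each basis vector is killed by at most two of the normals, so some normal has three nonzero coordinates. By Corollary \ref{cor:tgw}, the algebra is not a TGW algebra with respect to any basis of $\La$. Thus the theorem of \cite{HS} does not extend verbatim beyond enveloping algebras.
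\end{example}

\subsection{Primitive quotients with bounded modules}

We conclude by checking that Theorem \ref{thm:primitive} covers the primitive quotients of \cite{HS}, and also those of higher multiplicity.

\begin{prp}
Let $\g$ be a finite-dimensional simple Lie algebra with Cartan subalgebra $\h$. Let $L$ be a simple weight module with bounded weight multiplicities, and let $J$ be its annihilator. Then $A=U(\g)/J$, with the image of $\h$, satisfies the hypotheses of Theorem \ref{thm:primitive}.
\end{prp}
\begin{proof}
Let $n=\dim\h$. Boundedness gives $\GK L\le n$. The Gabber--Joseph inequality $\GK A\le2\GK L$ (see \cite{KL}) shows that the associated variety of $J$ is a union of nilpotent orbits of dimension at most $2n$. The minimal orbit has dimension $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number. So the variety is either $\{0\}$ or the closure of the minimal orbit in type $A$ or $C$.

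In type $A$ this closure consists of the traceless matrices $(x_iy_j)$. In type $C$ it is $\K^{2n}/\{\pm1\}$, with coordinates $x_i,y_i$. In both cases the functions of weight zero are generated by the $x_iy_i$, that is, by $\h$. Thus $(\operatorname{gr}A)_0$ is a finitely generated commutative algebra which is generated by $\h$ modulo nilpotents. So it is a finite $S(\h)$-module, and hence so is $A_0$.
\end{proof}

\end{document}
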